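\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\RR{\mathbb{R}}
\newcommand\del{\partial}
\newcommand\eps{\varepsilon}
\newcommand\Lcal{\mathcal{L}}
\newcommand\Ecal{\mathcal{E}}
\newcommand\Fcal{\mathcal{F}}
\newcommand\loc{{\mathrm{loc}}}
\newcommand\jump[1]{[\![#1]\!]}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\Real{Re}
\DeclareMathOperator\Imag{Im}

\begin{document}

\title{The Asymptotic Stability of Shock Waves under Large Perturbations\\
for the Nonlinear Schr\"odinger--Inviscid Burgers System}
\author{Claude}
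\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large--time behavior of entropy solutions to the system coupling a cubic Schr\"odinger equation with the inviscid Burgers equation, when the end states of the long wave are those of a shock. We prove that this shock attracts all perturbations in $H^1\times(L^2\cap L^\infty)$, whatever their size and whatever the sign of the cubic term. The perturbation remains bounded for all times, and its energy near the shock is integrable in time. Exactly one discontinuity survives. In its frame, the long wave converges locally uniformly to the Riemann shock and the short wave to zero. For integrable perturbations, the mean displacement of the shock is bounded explicitly by the mass of the short wave. A standing wave with two shocks shows that these conclusions can fail if the sign of the coupling is reversed. The proof combines a relative entropy functional with a virial estimate.
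\end{abstract}


\section{Introduction}

\subsection{Background}

In the models proposed by Benney \cite{Benney}, the envelope $u=u(t,x)$ of a packet of short waves obeys a Schr\"odinger equation and exchanges momentum with a long wave $v=v(t,x)$. When the long wave is linear or dispersive, the Cauchy problem can be treated by dispersive methods \cite{TH,BOP}. When it is nonlinear and free of dispersion, one obtains the \emph{nonlinear Schr\"odinger--inviscid Burgers} system
\be\label{sys}
\aligned
iu_t+u_{xx}&=vu+\gamma|u|^2u,\\
v_t+(v^2)_x&=\eps(|u|^2)_x,
\endaligned
\ee
with $\eps>0$ and $\gamma\in\RR$. Its solutions may contain shocks, and the second equation must be supplemented with entropy inequalities.

Dias, Figueira, and Oliveira \cite{DFO1} constructed smooth solutions for short times, and obstructions to their global existence on a half--line were found in \cite{ADFO}. Global weak solutions were obtained for related systems, with a cubic flux \cite{DF}, with a modified coupling \cite{DFF}, or with a nonlocal one \cite{DO}. The stability of shocks was taken up by Amorim, Dias, Figueira, and LeFloch \cite{ADFL}, for $\gamma=-\eps$. They linearized \eqref{sys} around a family of standing shocks and proved that the linear problem is well posed on each bounded time interval. A result of the same kind holds for solitary waves when the flux is cubic \cite{DFO2}. These theorems do not describe what becomes of a perturbed shock as $t\to+\infty$.

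For Burgers equation alone, convergence to a shock is classical \cite{IO}. Leger \cite{Leger} showed, by the relative entropy method, that the $L^2$ distance to a suitably shifted shock does not increase. Krupa and Vasseur \cite{KV} allowed a nonlocal source on bounded time intervals, and used generalized characteristics as shifts. Large perturbations of viscous--dispersive shocks were recently treated in \cite{CEKS}. The system \eqref{sys} raises a different difficulty. It has no viscosity, and the mass $\|u(t)\|_{L^2}^2$ is conserved, so that the short wave forces the long wave forever. Moreover, its energy is unbounded below, and a focusing short wave need not disperse.

\subsection{Objective of this paper}

We answer the stability question for the nonlinear system, on the whole time axis, and for perturbations of arbitrary size. Fix $\xi>0$ and consider the entropy shock
\[
\varphi(x)=-\xi\sgn x.
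\]
We prove that \emph{any} data $u_0\in H^1(\RR)$ and $v_0\in\varphi+(L^2\cap L^\infty)(\RR)$ generate a global entropy solution and a Lipschitz curve $X=X(t)$, with $\dot X\in L^2(\RR_+)$, such that for some $\kappa>0$
\be\label{intro1}
\int_0^\infty\!\!\int_\RR e^{-\kappa|x-X(t)|}\Big(|u|^2+|u_x|^2+|v-\varphi(x-X(t))|^2\Big)\,dx\,dt<\infty
\ee
and
\be\label{intro2}
(u,v)(t,X(t)+\cdot)\longrightarrow(0,\varphi)\qquad\text{locally uniformly as }t\to+\infty.
\ee
All the other discontinuities of $v$ fade out, uniformly on the line. In particular, the shock cannot retain any part of the short wave, however strong the focusing is. Since mass is conserved, the convergence cannot hold in $L^2(\RR)$, and \eqref{intro2} is asymptotic stability in the local sense customary for dispersive equations. To our knowledge, no large--time result of this type was available for \eqref{sys}, even for small data.

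The proof has three ingredients. The first is a Lyapunov functional, built from the energy, a large multiple of the momentum, and a relative entropy shifted along a characteristic as in \cite{Leger,KV}. The key observation is that the coupling contributes to its derivative a single term, which is a \emph{negative} multiple of $|u(t,X(t))|^2$. This controls the short wave on the shock curve. The second is a nonconvex entropy with a positive definite flux, which carries the control of the long wave from the curve to a neighborhood of it. The third is a virial identity with a steep exponential weight, which does the same for the short wave. Its nonlinear terms are absorbed by means of a weighted inequality that we borrow from Kowalczyk, Martel, and Mu\~noz \cite{KMM}. Here, the steepness of the weight takes the place of the smallness of the data.

\subsection{Outline of this paper}

We first comment on the normalizations. In Benney's notation, the equations without long--wave dispersion are
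\[
iu_t+ic_1u_x+u_{xx}=\alpha uv+\gamma|u|^2u,\qquad v_t+c_2v_x+\nu(v^2)_x=\beta(|u|^2)_x.
\]
If $\alpha\nu\neq0$, a change of phase, an affine change of $v$, and a parabolic scaling of ratio $\nu/\alpha$ bring them to the form \eqref{sys}, with $\eps$ of the sign of $\beta\nu$. A Galilean transformation then reduces any admissible shock to $\varphi$.

The reference solutions of \cite{ADFL} have the form
\be\label{family}
\Big(e^{i\omega t}r(x),\,-\sgn x\,\sqrt{\xi^2+\eps r(x)^2}\Big),
\ee
with $r$ bounded. The shock $(0,\varphi)$ corresponds to $r\equiv0$. By \eqref{intro2}, it is the only member of this family with $r\in H^1(\RR)$, and every other member relaxes to it once its data are cut off outside a bounded interval. We do not study perturbations of infinite mass, nor the structure of the waves that escape from the shock.

Since the existence of solutions is left open in \cite{ADFL}, the preparatory Section~\ref{sec2} constructs them locally in time and describes their characteristics. Section~\ref{sec3} establishes bounds that are uniform in time. Section~\ref{sec4} contains the main result, Theorem~\ref{main}. Finally, Section~\ref{sec5} shows that the assumption $\eps>0$ cannot be dropped.


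\section{Entropy solutions and their characteristics}\label{sec2}

\subsection{Existence statement}

We write $\|\cdot\|_r$ for the norm of $L^r(\RR)$ and $L^qL^r$ for $L^q_tL^r_x$, and we set
\[
\Lcal=i\del_t+\del_x^2,\qquad\rho=|u|^2,\qquad p=\Imag(\bar uu_x),\qquad g=\eps\rho_x.
\]
The mass, momentum, and energy of the short wave are
\[
M=\int\rho\,dx,\qquad P=\int p\,dx,\qquad E=\int\Big(|u_x|^2+v\rho+\frac\gamma2\rho^2\Big)dx.
\]
We use freely the inequality $\|u\|_\infty^2\le\|u\|_2\|u_x\|_2$.

\begin{definition}\label{def}
A pair $(u,v)$, with $u\in C([0,T];H^1)$ and $v\in L^\infty((0,T)\times\RR)\cap C([0,T];L^1_\loc)$, is an \emph{entropy solution} to \eqref{sys} if both equations hold in the sense of distributions and
\be\label{mu}
\mu_\eta:=\eta'(v)g-\eta(v)_t-q(v)_x\ge0
\ee
for every convex $\eta\in C^2$, where $q'(v)=2v\eta'(v)$. We write $\mu$ for the measure associated with $\eta=v^2/2$.
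\end{definition}

Formula \eqref{mu} defines $\mu_\eta$ for nonconvex $\eta$ as well. By linearity,
\be\label{mucomp}
c_1\mu\le\mu_\eta\le c_2\mu\qquad\text{if }c_1\le\eta''\le c_2\text{ on an interval containing the range of }v.
\ee

\begin{theorem}[Local existence and balance laws]\label{local}
Let $u_0\in H^1$ and $v_0\in L^\infty$. For some $T>0$, depending only on upper bounds for these norms, the system \eqref{sys} has a unique entropy solution on $[0,T]$ with data $(u_0,v_0)$, and $|v|\le\|v_0\|_\infty+1$. Every entropy solution satisfies $u_x\in L^4L^\infty$ and
\be\label{laws}
\rho_t+2p_x=0,\qquad\frac{dE}{dt}=\int v^2\rho_x\,dx,\qquad\frac{dP}{dt}=\int v\rho_x\,dx.
\ee
Moreover, if $X$ is Lipschitz and $a\in W^{2,\infty}(\RR)$ is evaluated at $x-X(t)$, then
\be\label{virial}
\frac d{dt}\int ap\,dx=\int\Big(2a'|u_x|^2+\frac12a''\rho_x+(v+\gamma\rho)(a\rho)_x-\dot Xa'p\Big)dx.
\ee
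\end{theorem}

\subsection{Proof of existence}

We rely on two standard results. The first is Kruzhkov's theory \cite{Kruzhkov}, which extends by approximation to rough sources. For $v_0\in L^\infty$ and a given $g\in L^1L^\infty$, the equation $v_t+(v^2)_x=g$ has a unique bounded entropy solution, and
\be\label{max}
\|v(t)\|_\infty\le\|v_0\|_\infty+\int_0^t\|g\|_\infty\,ds.
\ee
Two solutions with sources $g_1,g_2$ satisfy
\be\label{kru}
\del_t(v_1-v_2)^++\del_x\big((v_1+v_2)(v_1-v_2)^+\big)\le(g_1-g_2)^+,
\ee
which gives the usual comparison principle and $L^1$ estimate. The second is Strichartz' estimate \cite[Theorem~2.3.3]{Cazenave}. On an interval $I$ starting at $t_0$, and with $S=C(I;L^2)\cap L^4(I;L^\infty)$,
\be\label{str}
\|z\|_S\le C\big(\|z(t_0)\|_2+\|\Lcal z\|_{L^1L^2+L^{4/3}L^1}\big).
\ee
We set $\|u\|_{S^1}=\|u\|_S+\|u_x\|_S$.

A discontinuous potential prevents us from differentiating the Schr\"odinger equation. We use instead a quasi--derivative, as in the theory of singular Sturm--Liouville operators \cite{SS}. Suppose that $v$ and $F$ are real and bounded, with $v_t+F_x=0$. Let $K(x)=e^{-x}\mathbf 1_{x>0}$ and $W=K*v$. Then
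\be\label{W}
W_x+W=v,\qquad W_t=K*F-F,
\ee
so that $|W|\le\sup|v|$, $|W_x|\le2\sup|v|$, and $|W_t|\le2\sup|F|$. Let $U,N\in L^\infty H^1$ satisfy $\Lcal U=vU+N$. We have
\[
\Lcal U_x=(vU)_x+N_x,\qquad\Lcal(WU)=W(vU+N)+iW_tU+(W_xU)_x+W_xU_x.
\]
Hence $Z=U_x-WU$ solves an equation with bounded coefficients:
\be\label{Z}
\Lcal Z=(W-W_x)U_x+(W_x-vW-iW_t)U+N_x-WN.
\ee

\emph{The iteration.} Let $A=\|v_0\|_\infty+1$. Take $u$ with $u(0)=u_0$ and $\|u\|_{S^1}\le B$ on $[0,T]$. Then $\|g\|_{L^1L^\infty}\le2\eps T^{1/2}B^2\le1$ for small $T$. Let $v$ be the entropy solution with source $g$, so that $|v|\le A$, and set
\[
F=v^2-\eps\rho,\qquad N=\gamma\rho u.
\]
Let $U\in C([0,T];L^2)$ solve $\Lcal U=vU+N$ with $U(0)=u_0$. If $U\in L^\infty H^1$, then \eqref{str}, applied to $U$ and $Z$, gives $U\in S^1$ and
\[
\|U\|_{S^1}\le C_A\|u_0\|_{H^1}+C_{A,B}\,T\big(\|U\|_{S^1}+1\big).
\]
Thus $\|U\|_{S^1}\le B$ if $B=2C_A\|u_0\|_{H^1}+1$ and $T$ is small. To see that $U\in L^\infty H^1$, mollify $v$ and $F$ in $x$. The corresponding solutions belong to $C([0,T];H^1)$, obey the same bound, and converge to $U$ in $C([0,T];L^2)$.

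Consider now two elements $u_1,u_2$ of this ball. Denote differences by $\Delta$, and let $\delta=\|\Delta u\|_{S^1}$. Since
\[
\|\Delta g\|_{L^\infty L^1}+\|\Delta N\|_{L^\infty H^1}\le C\delta,
\]
\eqref{kru} gives $\|\Delta v\|_{L^\infty L^1}\le CT\delta$. By \eqref{W},
\[
\|\Delta W\|_{L^\infty(L^1\cap L^\infty)}+\|\Delta W_x\|_{L^\infty L^1}\le CT\delta,\qquad\|\Delta W_t\|_{L^\infty L^1}\le C\delta.
\]
Subtract the equations for $U_j$, and those for $Z_j$. A term in which the difference falls on $v$, $W$, $W_x$, or $W_t$ is the product of a function of size $C\delta$ in $L^\infty L^1$ and a function bounded in $L^4L^\infty$. Its norm in $L^{4/3}L^1$ is at most $CT^{1/2}\delta$. The other terms are bounded in $L^1L^2$ by $CT(\delta+\|\Delta U\|_{S^1})$. As $\Delta U_x=\Delta Z+W_1\Delta U+U_2\Delta W$, we obtain
\[
\|\Delta U\|_{S^1}\le CT^{1/2}\delta.
\]
So $u\mapsto U$ is a contraction for small $T$, and its fixed point provides the solution. For an arbitrary entropy solution, \eqref{Z} and \eqref{str} show that $u\in S^1$. The same difference estimate therefore proves uniqueness.

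\emph{The balance laws.} The mass equation and \eqref{virial} follow by mollifying $u$ in $x$. Indeed, $\Lcal u\in L^\infty L^2$ enters \eqref{virial} only through $\Real\int\overline{\Lcal u}\,(2au_x+a'u)$. The choice $a=1$ gives the law for $P$. For the energy, let $z=u_x-Wu$. An integration by parts shows that
\[
E=\|z\|_2^2+\int\Big((W-W^2)\rho+\frac\gamma2\rho^2\Big)dx.
\]
From \eqref{Z}, where now $N_x-WN=\gamma\rho z+\gamma\rho_xu$, and from the mass equation, we find
\[
\aligned
\frac d{dt}\|z\|_2^2=2\Imag\int\bar z\,\Lcal z&=-\int\Big(2(W-W^2+\gamma\rho)_x\,p+W_t(\rho_x-2W\rho)\Big),\\
\frac d{dt}\int\Big((W-W^2)\rho+\frac\gamma2\rho^2\Big)&=\int\Big(2(W-W^2+\gamma\rho)_x\,p+(1-2W)W_t\,\rho\Big).
\endaligned
\]
The sum is $\int W_t(\rho-\rho_x)$. By \eqref{W}, it equals $\int F\rho_x=\int v^2\rho_x$. This completes the proof of Theorem~\ref{local}. \qed

\subsection{Generalized characteristics}

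Our solutions need not have bounded variation. The following variant of Oleinik's inequality provides the traces we need. In this subsection, $v$ is an entropy solution with source $g\in L^1L^\infty$, and $|v|\le A$.

\begin{lemma}\label{oleinik}
For $0<\tau\le t$ and $\ell>0$, and for almost every $x$,
\be\label{ole}
v(t,x+\ell)-v(t,x)\le\frac\ell{2\tau}+2\int_{t-\tau}^t\|g(s)\|_\infty\,ds.
\ee
Consequently, for every $t>0$, the limits $v(t,x\pm)$ exist at every point, and $v(t,x+)\le v(t,x-)$.
\end{lemma}

\begin{proof}
There are $t_0\in[t-\tau,t)$ and a function $\sigma$ such that
\[
\ddot\sigma=4\|g\|_\infty,\qquad\sigma(t_0)=0,\qquad0\le\dot\sigma(t_0)\le\ell/\tau,\qquad\sigma(t)=\ell.
\]
Indeed, if $4\int_{t-\tau}^t(t-s)\|g(s)\|_\infty ds\le\ell$, we take $t_0=t-\tau$ and adjust $\dot\sigma(t_0)$. Otherwise, we take $\dot\sigma(t_0)=0$ and adjust $t_0$. The function $v(s,x+\sigma(s))-\dot\sigma(s)/2$ is an entropy solution with source
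\[
g(s,x+\sigma(s))-2\|g(s)\|_\infty\le g(s,x),
\]
and it lies below $v$ at $s=t_0$. By comparison, it lies below $v$ at $s=t$, which gives \eqref{ole}. Optimizing in $\tau$, we see that the upward increments of $v(t,\cdot)$ between Lebesgue points are bounded by a modulus of continuity. This rules out oscillations on either side of a point, as well as upward jumps.
\end{proof}

Given a Lipschitz curve $Y$, we write $v_\pm=v(t,Y(t)\pm)$. These traces are attained boundedly. Testing \eqref{mu} with cut--off functions that shrink to $Y$, we find that $\mu_\eta$ has on $Y$ the density
\be\label{density}
\big(q(v_-)-\dot Y\eta(v_-)\big)-\big(q(v_+)-\dot Y\eta(v_+)\big)
\ee
with respect to $dt$. For $\eta=v$, this is the Rankine--Hugoniot relation $\dot Y(v_--v_+)=v_-^2-v_+^2$. Following Dafermos \cite{Dafermos}, we call $Y$ a \emph{characteristic} if
\[
\dot Y=v_-+v_+\qquad\text{for almost every }t.
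\]
A forward characteristic issues from every point. To see this, solve $\dot Y_n=2(\theta_n*v)(t,Y_n)$, where $\theta_n$ is a mollifier in $x$. By Fatou's lemma, a uniform limit satisfies $2v_+\le\dot Y\le2v_-$, and the Rankine--Hugoniot relation does the rest. By \eqref{density}, the density of $\mu$ on a characteristic is $(v_--v_+)^3/6$.

The maximum principle holds on each side of a characteristic separately.

\begin{lemma}\label{sides}
Let $Y$ be a characteristic on $[t_0,t_1]$, let $x_0=Y(t_0)$, and let $\ell>4A(t_1-t_0)$. Set
\[
\Omega=\big\{t_0\le t\le t_1,\ |x-x_0|<\ell-2A(t-t_0)\big\},\qquad\Gamma(t)=\int_{t_0}^t\|g(s)\|_{L^\infty(x_0-\ell,x_0+\ell)}\,ds.
\]
\begin{enumerate}
\item If $v(t_0)\ge k$ on $(x_0-\ell,x_0)$, then $v\ge k-\Gamma$ in $\Omega\cap\{x<Y(t)\}$.
\item If $v(t_0)\le k$ on $(x_0,x_0+\ell)$, then $v\le k+\Gamma$ in $\Omega\cap\{x>Y(t)\}$.
\item If $|v(t_0)|\le k$ on $(x_0-\ell,x_0+\ell)$, then $|v|\le k+\Gamma$ in $\Omega$.
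\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, apply \eqref{kru} to $v_1=k-\Gamma(t)$ and $v_2=v$. The right--hand side vanishes in $\Omega$. Integrate over the part of $\Omega$ lying to the left of $Y$. The outgoing flux through the slanted side is nonnegative, since $v_1+v\le2A$. The outgoing flux through $Y$ is
\[
(v_1+v_--\dot Y)(v_1-v_-)^+=(v_1-v_+)(v_1-v_-)^+\ge0,
\]
since $v_+\le v_-$. Hence $(v_1-v)^+$ remains zero. The second claim is symmetric, and the third follows in the same way by integrating over all of $\Omega$.
\end{proof}


\section{Uniform stability for the Schr\"odinger--Burgers system}\label{sec3}

\subsection{Stability statement}

From now on, we fix an arbitrary $\Lambda>0$ and assume that
\be\label{data}
\Ecal+\|v_0\|_\infty\le\Lambda,\qquad\text{where }\Ecal:=\|u_0\|_{H^1}^2+\|v_0-\varphi\|_2^2.
\ee
We let $X$ be any characteristic with $X(0)=0$, and we set
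\[
y=x-X(t),\qquad w=v-\varphi(y),\qquad w_\pm(t)=w(t,X(t)\pm).
\]
Note that $\dot X=w_-+w_+$.

\begin{theorem}[Uniform stability for large data]\label{uniform}
Let $\eps>0$, $\gamma\in\RR$, and $\xi>0$. Under the assumption \eqref{data}, the entropy solution exists for all $t\ge0$. There are constants $A\ge1$ and $C$, depending only on $\eps,\gamma,\xi,\Lambda$, such that $|v|\le A$ and
\be\label{unif}
\sup_{t\ge0}\big(\|u\|_{H^1}^2+\|w\|_2^2\big)+\int_0^\infty\big(\rho(t,X(t))+w_-^2+w_+^2+\dot X^2\big)dt+\mu(\{y\ne0\})\le C\Ecal.
\ee
Moreover, on every interval $I$ of length $|I|\le1/A$,
\be\label{source}
\|u_x\|_{L^4(I;L^\infty)}\le C,\qquad\int_I\|g\|_\infty\,dt\le C|I|^{1/2}.
\ee
\end{theorem}

Since the bound is linear in $\Ecal$, the shock is orbitally stable in $H^1\times L^2$ for all times.

\subsection{Proof of stability}

On each side of the curve $X$, let $\eta$ be a polynomial in $w$ vanishing to second order at $w=0$. Its flux $q$ is defined by $q'=2v\eta'$ and $q=0$ at $w=0$. We will use three such pairs:
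\be\label{pairs}
\aligned
\eta_1&=\tfrac12w^2,&\eta_1'&=w,&q_1&=\varphi w^2+\tfrac23w^3,\\
\eta_2&=\varphi w^2+\tfrac13w^3,&\eta_2'&=v^2-\xi^2,&q_2&=\tfrac12(v^2-\xi^2)^2,\\
\eta_3&=\tfrac12\varphi w^2+\tfrac13w^3,\quad&\eta_3'&=vw,\quad&q_3&=w^2\big(\xi^2+\tfrac43\varphi w+\tfrac12w^2\big),
\endaligned
\ee
where $\varphi=\varphi(y)$. We denote by $\jump{\cdot}$ the value at $y=0+$ minus the value at $y=0-$. Write $w_\pm=m\mp d$. Then $\dot X=2m$, and the inequality $v_+\le v_-$ reads $d\ge-\xi$. Expanding, we find
\be\label{jumps}
\aligned
\jump{q_1-\dot X\eta_1}&=-D,\qquad D:=2\xi m^2+\tfrac23d^2(2d+3\xi)\ge\tfrac23\xi(m^2+d^2),\\
\jump{q_2-\dot X\eta_2}&=-\tfrac83md^2(d+3\xi)-8\xi^2md.
\endaligned
\ee

\begin{lemma}\label{identity}
On any interval of existence $[0,T]$, one has $w\in L^\infty L^2$ and $\mu(\{y\ne0\})<\infty$. If $\psi=\psi(y)$ is bounded and Lipschitz on each half--line, then
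\be\label{ent}
\Big[\int\psi\eta\,dx\Big]_0^T=\int_0^T\!\!\int_{y\ne0}\big(\psi'(q-\dot X\eta)+\psi\eta'g\big)\,dx\,dt+\int_0^T\jump{\psi(q-\dot X\eta)}\,dt-\int_{y\ne0}\psi\,d\mu_\eta.
\ee
\end{lemma}

\begin{proof}
For compactly supported $\psi$, this is \eqref{mu} integrated on each side of $X$, the traces being given by Lemma~\ref{oleinik}. By approximation, it holds for $\eta_1$ and $\psi=e^{-|y|/R}$ with $R\ge1$. Since $D\ge0$, we deduce that
\[
\frac12\int\psi w^2(t)\,dx+\int_{\{y\ne0\}\cap\{s\le t\}}\psi\,d\mu\le\frac12\|v_0-\varphi\|_2^2+C\int_0^t\!\!\int\psi w^2\,dx\,ds+\int_0^t\|g\|_2^2\,ds,
\]
with $C$ independent of $R$. Gronwall's lemma and the limit $R\to\infty$ give the first assertion. Since $\eta$ and $q$ are $O(w^2)$, the general case follows from \eqref{mucomp} by truncating $\psi$.
\end{proof}

We now prove Theorem~\ref{uniform} by a continuity argument. Let $A\ge\max(2,\xi,2\Lambda)$, and suppose that the solution exists on $[0,T]$ with $|v|\le A$. In this proof, the constants $C$ depend on $\eps,\gamma,\xi,\Lambda$, but \emph{not} on $A$ or $T$.

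\medskip
\emph{Step 1. The Lyapunov functional.} Set $\eta=30A\eta_1-\eta_2$ and
\[
\Fcal=\int\eta\,dx+\eps\,(E-30AP).
\]
We have $\eta''=30A-2v\in[28A,32A]$. Hence $14Aw^2\le\eta\le16Aw^2$ and $\mu_\eta\ge28A\mu$. Since $|m|\le A$ and $0\le d+3\xi\le2(2d+3\xi)$, \eqref{jumps} yields
\[
\big|\jump{q_2-\dot X\eta_2}\big|\le8AD+6\xi D\le14AD,\qquad\text{so that}\quad\jump{q-\dot X\eta}\le-16AD.
\]
By \eqref{laws} and \eqref{pairs}, the coupling terms combine as follows:
\[
\aligned
\int\eta'g\,dx+\eps\frac d{dt}(E-30AP)&=\eps\int\big(30Aw-v^2+\xi^2+v^2-30Av\big)\rho_x\,dx\\
&=-30\eps A\int\varphi(y)\rho_x\,dx=-60\eps\xi A\,\rho(t,X(t)).
\endaligned
\]
Therefore \eqref{ent}, with $\psi=1$, gives for $t\le T$
\be\label{lyap}
\Fcal(t)+A\int_0^t\big(16D+60\eps\xi\,\rho(s,X(s))\big)ds+28A\,\mu(\{y\ne0,\ s\le t\})\le\Fcal(0).
\ee
The mass is conserved, $\int\rho^2\le M^{3/2}\|u_x\|_2$, and $|P|\le M^{1/2}\|u_x\|_2$. So
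\[
\big|E-30AP-\|u_x\|_2^2\big|\le\tfrac12\|u_x\|_2^2+CA^2M,
\]
and \eqref{lyap} implies
\be\label{apriori}
\|u_x(t)\|_2^2+A\|w(t)\|_2^2+A\int_0^t\big(D+\rho(s,X(s))\big)ds+A\,\mu(\{y\ne0,\ s\le t\})\le CA^2\Ecal.
\ee

\emph{Step 2. The source.} By \eqref{apriori}, we have $\|u_x\|_2+\|u\|_\infty^2+\|w\|_2^2\le CA$. Thus $\|\Lcal u\|_2\le CA$ and $|v^2-\eps\rho|\le CA^2$. For $z=u_x-Wu$, \eqref{W} and \eqref{Z} give
\[
\|z\|_2\le CA,\qquad\|\Lcal z\|_2\le CA^2.
\]
On an interval $I\subset[0,T]$ with $|I|\le1/A$, \eqref{str} yields $\|u\|_S\le C$ and $\|z\|_S\le CA$. Consequently,
\be\label{sourceA}
\|u_x\|_{L^4(I;L^\infty)}\le CA,\qquad\int_I\|g\|_\infty\,dt\le CA|I|^{1/2}\le CA^{1/2}.
\ee

\emph{Step 3. The amplitude.} For $t\le1/A$, \eqref{max} gives $|v|\le\Lambda+CA^{1/2}$. For $t\ge1/A$, we apply \eqref{ole} with $\tau=1/A$ and compare $v(t,x)$ with its averages on $(x-\ell,x)$ and $(x,x+\ell)$. With $\ell=A^{-1/3}$, we obtain
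\[
|v(t,x)|\le\xi+\ell^{-1/2}\|w(t)\|_2+\tfrac12A\ell+CA^{1/2}\le\xi+CA^{2/3}.
\]
We now fix $A$ so large that $\Lambda+\xi+CA^{2/3}\le A/2$. Then $|v|\le A/2$ and $\|u\|_{H^1}\le CA$ on $[0,T]$. Theorem~\ref{local} extends the solution by a time that does not depend on $T$, with $|v|\le A/2+1\le A$. Hence the solution is global and $|v|\le A$. The estimates \eqref{unif} and \eqref{source} follow from \eqref{apriori}, \eqref{jumps}, and \eqref{sourceA}. \qed


\section{Asymptotic stability for the Schr\"odinger--Burgers system}\label{sec4}

\subsection{Stability statement}

We keep the notation of Section~\ref{sec3}. Pointwise statements about $v$ refer to its one--sided limits.

\begin{theorem}[Asymptotic stability of shock waves for large data]\label{main}
Let $\eps>0$, $\gamma\in\RR$, and $\xi>0$. Let $u_0\in H^1(\RR)$ and $v_0\in\varphi+(L^2\cap L^\infty)(\RR)$ be arbitrary. The global entropy solution has the following properties.
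\begin{enumerate}
\item \emph{Local energy decay.} There are $\kappa,C>0$, depending only on $\eps,\gamma,\xi$ and on the bound $\Lambda$ in \eqref{data}, such that
\be\label{led}
\int_0^\infty\!\!\int_\RR e^{-\kappa|x-X(t)|}\big(|u|^2+|u_x|^2+w^2\big)\,dx\,dt\le C\Ecal.
\ee
\item \emph{Convergence to the shock.} For every $R>0$,
\be\label{conv}
\lim_{t\to\infty}\ \sup_{0<|x-X(t)|\le R}\Big(|u(t,x)|+\big|v(t,x)-\varphi(x-X(t))\big|\Big)=0.
\ee
Moreover, $\dot X(t)\to0$ outside a null set of times, and $X(t)=o(\sqrt t)$.
\item \emph{Decay of the other shocks.} One has
\be\label{others}
\lim_{t\to\infty}\ \sup_{x\ne X(t)}\big|v(t,x-)-v(t,x+)\big|=0.
\ee
\item \emph{Location of the shock.} If also $v_0-\varphi\in L^1$ and $X_*=\frac1{2\xi}\int(v_0-\varphi)\,dx$, then
\be\label{loc}
\limsup_{T\to\infty}\frac1T\int_0^T|X(t)-X_*|\,dt\le\frac{\eps}{4\xi^2}\|u_0\|_2^2.
\ee
\end{enumerate}
\end{theorem}

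\begin{remark}
The point $X_*$ is the final position of the shock for the uncoupled Burgers equation. The bound \eqref{loc} involves neither $v_0$, nor $\gamma$, nor the derivative of $u_0$. We do not claim that $X(t)$ has a limit.
\end{remark}

\subsection{Proof of local energy decay}

Let $\lambda\ge1$ be a large parameter, and set
\[
b(y)=e^{-2\lambda|y|},\qquad a(y)=\int_0^yb(s)\,ds,\qquad f=e^{-\lambda|y|}u,\qquad J=\int_0^T\|f_x\|_2^2\,dt,
\]
where $T<\infty$ is arbitrary. Note that $|a|\le1$ and $J<\infty$. Double integrals are taken over $(0,T)\times\RR$. The constants $C$ may now depend on $A$, but not on $\lambda$ or $T$.

The quantity $\|f_x\|_2^2$ does not control $\int b\rho$, since it vanishes wherever $u$ grows like $e^{\lambda|y|}$. However, a bounded function cannot grow in this way for long, and terms of higher order \emph{are} controlled. The first inequality below is a version of one used in \cite{KMM}.

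\begin{lemma}\label{hardy}
For every $u\in H^1(\RR)$,
\[
\int b\rho^2\,dx\le\frac4{\lambda^2}\|u\|_\infty^2\|f_x\|_2^2,\qquad\int b\rho_x^2\,dx\le40\,\|u\|_\infty^2\|f_x\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $Q=\int_{y>0}b\rho^2=\int_{y>0}e^{2\lambda y}|f|^4$. We integrate by parts, discard the nonpositive boundary term at $y=0$, and use $e^{2\lambda y}|f|^3=|u|(b\rho^2)^{1/2}$. This gives
\[
2\lambda Q\le4\int_{y>0}e^{2\lambda y}|f|^3|f_x|\le4\|u\|_\infty Q^{1/2}\|f_x\|_{L^2(y>0)}.
\]
The other half--line is treated alike, and the first inequality follows. For the second one, $e^{-\lambda|y|}u_x=f_x+\lambda f\sgn y$ implies $b\rho_x^2\le8\rho|f_x|^2+8\lambda^2b\rho^2$.
\end{proof}

\emph{Step 1. The long wave.} Completing the square in \eqref{pairs}, we see that
\[
q_3\ge\frac{\xi^2}9w^2\qquad\text{for all }w\in\RR.
\]
We apply \eqref{ent} with $\eta_3$ and $\psi=b\sgn y$, so that $\psi'=-2\lambda b$ for $y\ne0$. Although $\eta_3$ is not convex, \eqref{mucomp} gives $|\mu_{\eta_3}|\le C\mu$. By \eqref{unif}, the left--hand side, the jump term, and the measure term in \eqref{ent} are all bounded by $C\Ecal$. Hence
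\[
\frac{2\xi^2\lambda}9\iint bw^2\le C\Ecal+C\iint b\big(\lambda|\dot X|w^2+|w||\rho_x|\big).
\]
We use Young's inequality on the last two terms, together with $\int_0^T\dot X^2\|w\|_2^2\,dt\le C\Ecal$. This leads to
\[
\iint bw^2\le C\Ecal+C\lambda^{-2}\iint b\rho_x^2.
\]
As $u$ is uniformly bounded, Lemma~\ref{hardy} yields
\be\label{small}
\iint b\,(w^2+\rho^2)\le C\Ecal+C\lambda^{-2}J.
\ee

\emph{Step 2. The short wave.} We apply \eqref{virial} with the weight $a$. A direct calculation gives, for $y\ne0$,
\[
2b|u_x|^2+\tfrac12b'\rho_x=2|f_x|^2+\lambda\sgn y\,(b\rho)_x,\qquad bp=\Imag(\bar ff_x).
\]
Furthermore, $\int\varphi(y)(a\rho)_x=0$ because $a(0)=0$, and $\int\rho(a\rho)_x=\frac12\int b\rho^2$. Thus
\be\label{vir2}
\frac d{dt}\int ap=2\|f_x\|_2^2-2\lambda\rho(t,X(t))+\int b\Big(\frac\gamma2\rho^2+w\rho\Big)+\int aw\rho_x-\dot X\Imag\int\bar ff_x.
\ee
The term $\int aw\rho_x$ has no decaying weight. It is, however, the source term in \eqref{ent} for $\eta_1$ and $\psi=a$. That identity and \eqref{unif} show that
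\[
\eps\,\Big|\iint aw\rho_x\Big|\le C\Ecal+C\iint bw^2.
\]
The last term in \eqref{vir2} is at most $\frac12\|f_x\|_2^2+C\dot X^2$ in absolute value, since $\|f\|_2^2\le M$. We integrate \eqref{vir2} in time and use \eqref{unif} to bound $\int ap$, $\int\rho(t,X(t))\,dt$, and $\int\dot X^2dt$. With \eqref{small}, we arrive at
\[
\frac32J\le C\lambda\Ecal+C\iint b\,(w^2+\rho^2)\le C\lambda\Ecal+C\lambda^{-2}J.
\]
We now fix $\lambda$ so that $C\lambda^{-2}\le1/2$. Then $J$ and $\iint bw^2$ are bounded by $C\Ecal$, uniformly in $T$.

Finally, $|f|^2\le2\rho(t,X(t))+2|y|\,\|f_x\|_2^2$. It follows that
\[
\int e^{-3\lambda|y|}\big(|u|^2+|u_x|^2\big)\le C\int e^{-\lambda|y|}\big(|f|^2+|f_x|^2\big)\le C\big(\rho(t,X(t))+\|f_x\|_2^2\big).
\]
This proves \eqref{led} with $\kappa=3\lambda$.

\subsection{Proof of convergence}

The function $t\mapsto\int e^{-\kappa|y|}\rho\,dx$ is integrable by \eqref{led}. It is Lipschitz by \eqref{laws} and \eqref{unif}, so it tends to zero. As $u$ is bounded in $H^1$, we deduce that $u(t,X(t)+\cdot)\to0$ locally uniformly.

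We turn to $v$. Taking $\tau=\ell^{2/3}$ in \eqref{ole} and using \eqref{source}, we obtain
\be\label{holder}
v(t,x+\ell)-v(t,x)\le C\ell^{1/3},\qquad t\ge1,\quad0<\ell\le A^{-3/2}.
\ee
By \eqref{unif} and \eqref{led}, there are times $t_n\in[n,n+1]$ such that $w_\pm(t_n)\to0$ and $w(t_n,X(t_n)+\cdot)\to0$ in $L^2_\loc$. The latter convergence is in fact locally uniform. Indeed, let $y<0$. By \eqref{holder}, up to an error $C\ell^{1/3}$, the value of $w$ at $y$ is bounded above by its average on $(y-\ell,y)$. It is bounded below by its average on $(y,y+\ell)$ if $y\le-\ell$, and by $w_-$ if $y>-\ell$. We let $n\to\infty$ and then $\ell\to0$. The case $y>0$ is symmetric.

Fix $R$, and apply Lemma~\ref{sides} to $X$ on $[t_n,t_n+2]$, with $\ell=R+9A$. The set $\Omega$ contains the strip $|x-X(t)|\le R$. The corresponding quantity $\Gamma_n=\Gamma(t_n+2)$ tends to zero, because $|g|\le2\eps|u||u_x|$, the factor $u$ tends to zero locally uniformly, and $u_x$ obeys \eqref{source}. The three claims of the lemma together give
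\[
\sup_{0<|y|\le R}|w(t)|\le\sup_{0<|y|\le\ell}|w(t_n)|+\Gamma_n,\qquad t\in[t_n,t_n+2].
\]
These intervals cover all large times, so \eqref{conv} holds. It implies $\dot X=w_-+w_+\to0$, while $X(t)=o(\sqrt t)$ follows from $\dot X\in L^2(\RR_+)$.

To prove \eqref{others}, fix $\delta>0$. Suppose that $v(t_0,\cdot)$ has a jump of size at least $\delta$ at some $x_0\ne X(t_0)$. If $t_0$ is large, then $|x_0-X(t_0)|\ge1$ by \eqref{conv}. Let $Y$ be a characteristic issuing from $(t_0,x_0)$, and let $\ell=5A\tau$ with $\tau$ small. By \eqref{holder},
\[
v(t_0)\ge v(t_0,x_0-)-C\ell^{1/3}\ \text{ on }(x_0-\ell,x_0),\qquad v(t_0)\le v(t_0,x_0+)+C\ell^{1/3}\ \text{ on }(x_0,x_0+\ell).
\]
Lemma~\ref{sides} and \eqref{source} show that, on $[t_0,t_0+\tau]$, the jump along $Y$ is at least $\delta-C\ell^{1/3}-C\tau^{1/2}$. Choose $\tau$, independently of $t_0$, so that this exceeds $\delta/2$ and $4A\tau<1$. Then $Y$ does not meet $X$ on this interval, and
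\[
\mu(\{y\ne0,\ t\ge t_0\})\ge\tau\delta^3/48.
\]
Since $\mu(\{y\ne0\})$ is finite, this is impossible for large $t_0$.

\subsection{Proof of the bound on the location}

After a translation, we may assume that $X_*=0$; the value of $X(0)$ plays no further role. Let
\[
\Phi(t,x)=\int_{-\infty}^x(v_0-\varphi)\,dx'+\int_0^t(\xi^2-v^2+\eps\rho)\,ds.
\]
This function is Lipschitz, and $\Phi_0=\Phi(0,\cdot)$ tends to zero at $\pm\infty$. With $\varphi=\varphi(x)$ now unshifted,
\be\label{HJ}
\Phi_x=v-\varphi,\qquad\Phi_t+2\varphi\Phi_x+\Phi_x^2=\eps\rho.
\ee

We first claim that
\be\label{lower}
\liminf_{t\to\infty}\ \inf_x\Phi(t,x)\ge0.
\ee
The primitive $h=\Phi-\xi|x|$ of $v$ is the viscosity solution to $h_t+h_x^2=\xi^2+\eps\rho$. For smooth $\rho$, this holds because $h$ and $v$ are limits of the same parabolic approximation \cite{Lions}. The general case follows by mollifying $\rho$ and using \eqref{kru}. Since $\eps\rho\ge0$, the function $h$ dominates the Hopf--Lax solution to $h_t+h_x^2=\xi^2$, that is,
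\[
\Phi(t,x)\ge\inf_{x'}\Big(\Phi_0(x')+\xi|x|-\xi|x'|+\frac{(x-x')^2}{4t}+\xi^2t\Big).
\]
The bracket is always at least $\Phi_0(x')$. For $|x'|\le R$, it is also at least $\xi^2t-\xi R-\|\Phi_0\|_\infty$. Letting $t\to\infty$ and then $R\to\infty$, we get \eqref{lower}.

Next, let $L(t)=T+2\xi(T-t)$. When \eqref{HJ} is integrated over $|x|<L(t)$, the terms at $\pm L(t)$ cancel:
\[
\frac d{dt}\int_{-L}^L\Phi\,dx=\int_{-L}^L(\eps\rho-\Phi_x^2)\,dx-4\xi\,\Phi(t,0).
\]
We integrate over $(0,T)$ and use \eqref{lower} and $\int_{-L(0)}^{L(0)}\Phi_0=o(T)$. This gives
\be\label{mean}
\int_0^T\!\!\int_{-T}^T\Phi_x^2\,dx\,dt\le\eps MT+o(T).
\ee
For large $T$ and $t\le T$, the interval between $0$ and $X(t)$ lies in $[-T,T]$. On this interval $\Phi_x=w\pm2\xi$, so that $\Phi_x^2\ge4\xi^2-4\xi|w|$. Fix $R>0$. The integral of $|w|$ over the part where $|y|\le R$ tends to zero as $t\to\infty$, by \eqref{conv}. The remaining part is empty unless $|X(t)|>R$, and it contributes at most $|X|^{1/2}\|w\|_2\le CR^{-1/2}|X|$. Thus \eqref{mean} implies
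\[
(4\xi^2-CR^{-1/2})\int_0^T|X(t)|\,dt\le\eps MT+o(T).
\]
Letting $T\to\infty$ and then $R\to\infty$, we obtain \eqref{loc}. The proof of Theorem~\ref{main} is complete. \qed


\section{A standing wave for the opposite coupling}\label{sec5}

The sign of $\eps$ was decisive in \eqref{lyap}. When it is reversed, a localized short wave can stay in place and keep two shocks apart forever.

\begin{proposition}\label{counter}
Let $\eps<0$ and $\gamma<4\eps/\xi$. Then \eqref{sys} has an entropy solution $(e^{i\omega t}r(x),v(x))$ with $r\in H^2(\RR)$, $r>0$, and $v-\varphi\in L^1\cap L^\infty$, such that $v$ has exactly two jumps, each of size $2^{2/3}\xi$. In particular, \eqref{conv} and \eqref{others} fail for every curve $X$.
\end{proposition}

\begin{proof}
Let $s_*=\xi^2/|\eps|$. For $0\le s\le s_*$, set
\[
G(s)=\int_0^s\sqrt{\xi^2+\eps s'}\,ds',\qquad\Theta(s)=\min\big(G(s),\,G(s_*)-G(s)\big).
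\]
The derivative $\Theta'$ equals $\sqrt{\xi^2+\eps s}$ for $s<s_1$ and $-\sqrt{\xi^2+\eps s}$ for $s>s_1$, where $(\xi^2+\eps s_1)^{3/2}=\xi^3/2$. Moreover,
\[
0\le\Theta(s)\le\xi\min(s,s_*-s)\le\frac{2|\eps|}\xi\,s(s_*-s).
\]
Consider the equation
\[
(r')^2=\frac{|\gamma|}2\,r^2(s_*-r^2)-\sgn x\;\Theta(r^2),\qquad r(0)=\sqrt{s_*}.
\]
Since $|\gamma|>4|\eps|/\xi$, its right--hand side is comparable to $r^2(s_*-r^2)$. So it has a positive $C^1$ solution that increases strictly for $x<0$, decreases strictly for $x>0$, and decays exponentially. Define
\[
v=-\sgn x\;\Theta'(r^2),\qquad\omega=|\gamma|s_*/2.
\]
Differentiating, we find $r''=(\omega+v+\gamma r^2)r$, which is the first equation in \eqref{sys}. The second one holds because $v^2=\xi^2+\eps r^2$. The function $v$ tends exponentially to $\pm\xi$ as $x\to\mp\infty$. It vanishes at $x=0$ and is Lipschitz, except at the two points where $r^2=s_1$. At each of these, it jumps down from $2^{-1/3}\xi$ to $-2^{-1/3}\xi$, so the entropy inequalities hold.
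\end{proof}


\begin{thebibliography}{99}
\small

\bibitem{ADFL} P. Amorim, J.-P. Dias, M. Figueira, and P.G. LeFloch, The linear stability of shock waves for the nonlinear Schr\"odinger--inviscid Burgers system, J. Dynam. Differential Equations 25 (2013); arXiv:1202.5837.

\bibitem{ADFO} S. Antontsev, J.-P. Dias, M. Figueira, and F. Oliveira, Non-existence of global solutions for a quasilinear Benney system, J. Math. Fluid Mech. 13 (2011).

\bibitem{BOP} D. Bekiranov, T. Ogawa, and G. Ponce, Weak solvability and well-posedness of a coupled Schr\"odinger--Korteweg de Vries equation for capillary-gravity wave interactions, Proc. Amer. Math. Soc. 125 (1997), 2907--2919.

\bibitem{Benney} D.J. Benney, A general theory for interactions between short and long waves, Stud. Appl. Math. 56 (1977), 81--94.

\bibitem{Cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

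\bibitem{CEKS} G. Chen, N. Eun, M.-J. Kang, and Y. Shen, $L^2$-contraction of shock waves for KdV--Burgers equation, arXiv:2603.09263.

\bibitem{Dafermos} C.M. Dafermos, Generalized characteristics and the structure of solutions of hyperbolic conservation laws, Indiana Univ. Math. J. 26 (1977), 1097--1119.

\bibitem{DF} J.-P. Dias and M. Figueira, Existence of weak solutions for a quasilinear version of Benney equations, J. Hyperbolic Differ. Equ. 4 (2007), 555--563.

\bibitem{DFF} J.-P. Dias, M. Figueira, and H. Frid, Vanishing viscosity with short wave--long wave interactions for systems of conservation laws, Arch. Ration. Mech. Anal. 196 (2010), 981--1010.

\bibitem{DFO1} J.-P. Dias, M. Figueira, and F. Oliveira, Existence of local strong solutions for a quasilinear Benney system, C. R. Math. Acad. Sci. Paris 344 (2007), 493--496.

\bibitem{DFO2} J.-P. Dias, M. Figueira, and F. Oliveira, Existence and linearized stability of solitary waves for a quasilinear Benney system, Proc. Roy. Soc. Edinburgh Sect. A 146 (2016), 547--564.

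\bibitem{DO} J.-P. Dias and F. Oliveira, On a quasilinear non-local Benney system, arXiv:1512.00837.

\bibitem{IO} A.M. Il'in and O.A. Oleinik, Asymptotic behavior of solutions of the Cauchy problem for some quasi-linear equations for large values of the time, Mat. Sb. 51 (1960), 191--216.

\bibitem{KMM} M. Kowalczyk, Y. Martel, and C. Mu\~noz, Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes, J. Eur. Math. Soc. 24 (2022); arXiv:1903.12460.

\bibitem{KV} S.G. Krupa and A.F. Vasseur, Stability and uniqueness for piecewise smooth solutions to a nonlocal scalar conservation law with applications to Burgers--Hilbert equation, SIAM J. Math. Anal. 52 (2020), 2491--2530.

\bibitem{Kruzhkov} S.N. Kruzhkov, First order quasilinear equations in several independent variables, Mat. Sb. 81 (1970), 228--255.

\bibitem{Leger} N. Leger, $L^2$ stability estimates for shock solutions of scalar conservation laws using the relative entropy method, Arch. Ration. Mech. Anal. 199 (2011), 761--778.

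\bibitem{Lions} P.-L. Lions, \emph{Generalized solutions of Hamilton--Jacobi equations}, Pitman, 1982.

\bibitem{SS} A.M. Savchuk and A.A. Shkalikov, Sturm--Liouville operators with singular potentials, Math. Notes 66 (1999), 741--753.

\bibitem{TH} M. Tsutsumi and S. Hatano, Well-posedness of the Cauchy problem for the long wave--short wave resonance equations, Nonlinear Anal. 22 (1994), 155--171.

\end{thebibliography}

\end{document}
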